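# Outliers of sample covariance matrices are determined by small subsamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chafaï and Tikhomirov proved that the largest eigenvalue of the sample covariance matrix of an isotropic vector converges to the Marchenko–Pastur edge under their strong tail projection property. We determine this eigenvalue to first order, whether or not it is an outlier, under less than their *weak* tail projection property. It is an explicit function of the largest eigenvalue produced by a small subsample. When the marginals have $2+\varepsilon$ moments, subsamples of bounded size suffice, and we find the sharp relation between that size and the tail exponent. This gives necessary and sufficient conditions for the Bai–Yin limit with dependent coordinates. We also treat the lower edge when the dimension exceeds the sample size, and prove an upper bound for general population covariances.

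## 1. Introduction

Let $X=X_n\in\mathbb R^n$ satisfy $\mathbb E XX^\top=\mathrm{Id}$. No centering is needed. Let $m=m_n$ with $n/m\to\rho\in(0,\infty)$, and let $Y_1,\dots,Y_m$ be independent copies of $X/\sqrt m$. For $I\subset[m]$, let $W_I$ be the matrix with rows $Y_i^\top$, $i\in I$, and put
$$S_I=W_I^\top W_I,\qquad \Gamma_I=W_IW_I^\top,\qquad S=S_{[m]},\qquad \Gamma=\Gamma_{[m]}.$$
We study $\lambda_+=\|S\|=\lambda_{\max}(\Gamma)$ and, when $\rho>1$, $\lambda_-=\lambda_{\min}(\Gamma)$. Throughout, $P$ denotes an orthogonal projection and $r_P$ its rank.

### 1.1 Previous results

For i.i.d. centered coordinates with a finite fourth moment, $\lambda_\pm\to(\sqrt\rho\pm1)^2$ almost surely [YBK, BY]. For dependent coordinates, Chafaï and Tikhomirov [CT], refining [SV], used the following conditions. In them, $f\le 1$ and $g$ are nonnegative functions tending to $0$.

- **(U)** The variables $\langle X_n,y\rangle^2$, $n\ge1$, $|y|=1$, are uniformly integrable.
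- **(WTP)** (U) holds, and $\mathbb P(|PX|^2-r_P\ge f(r_P)r_P)\le g(r_P)$ for all $P\ne0$.
- **(STP)** $\mathbb P(|PX|^2-r_P\ge t)\le g(r_P)r_P/t^2$ for all $P\neq0$ and $t\ge f(r_P)r_P$.

Their Theorem 1.7 states that (STP) implies $\limsup\mathbb E\lambda_+\le(1+\sqrt\rho)^2$. For $\rho<1$, they prove the corresponding lower bound on $\lambda_{\min}(S)$ under (WTP).

Later work went in three directions.

- With $p>2$ bounded moments of the marginals, Tikhomirov [T] bounds $\lambda_+$ by a constant times $1+\max_i|Y_i|^2$; see also [GLPT]. Such bounds do not identify limits.
- Suppose quadratic forms concentrate at the optimal rate, that is, $|X^\top AX-\operatorname{tr}A|\le n^{\varepsilon}\|A\|_{\rm HS}$ outside an event of superpolynomially small probability. Then absence of outliers and local laws are known [BX, FMPW, MM], and [CL] obtains Tracy–Widom fluctuations under quadratic-form concentration.
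- Outliers caused by heavy tails have been located in models built from i.i.d. entries. Han [H] treats tail index four. Li, Lin, Liu, Xie and Zhao [LLLXZ] treat self-normalized vectors, where outliers come from collisions of large entries in several vectors. Up to normalization, the map $\psi$ below appears in these works.

### 1.2 New results

Our basic hypothesis is
$$\sup_P\ \mathbb E\,\big||PX|^2-r_P\big|=o(n).\tag{Q}$$
This is the standard condition for the Marchenko–Pastur law itself [BZ, Y]. It involves no rate, and it follows from (WTP) by Lemma 5. Define
$$\theta_+(s)=\max_{1\le|I|\le s}\lambda_{\max}(\Gamma_I),\qquad \theta_-(s)=\min_{1\le |I|\le s}\lambda_{\min}(\Gamma_I).$$
For a sign $\sigma$ and $t\ge0$, put
$$\psi_\sigma(t)=\begin{cases}t+\dfrac{t}{t-\rho}&\text{if }\sigma(t-\rho)>\sqrt\rho,\\[2mm] (\sqrt\rho+\sigma)^2&\text{otherwise.}\end{cases}$$
**All statements with the sign $-$ assume $\rho>1$.** Both functions are nondecreasing and $1$-Lipschitz. Moreover $\psi_+(t)\ge1+t$, $\psi_+(t)/t\to1$ as $t\to\infty$, and $\psi_-(0)=0$.

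We write *w.e.p.* for "with probability at least $1-e^{-cm}$ for all large $n$", where $c>0$ may depend on the fixed parameters.

**Theorem 1.** Assume (Q), and let $\varepsilon>0$.

(a) For every $\delta\in(0,1)$, w.e.p.
$$\lambda_+\le(1+\varepsilon)\,\psi_+(\theta_+(\delta m)),\qquad \lambda_-\ge\psi_-(\theta_-(\delta m))-\varepsilon .$$

(b) If (U) also holds, then for every sufficiently small $\delta>0$, w.e.p.
$$\lambda_+\ge(1-\varepsilon)\,\psi_+(\theta_+(\delta m)),\qquad \lambda_-\le\psi_-(\theta_-(\delta m))+\varepsilon .$$

For an integer $k\ge1$, consider the condition
$$\sup_{n,\ |y|=1}\mathbb P(|\langle X_n,y\rangle|>u)=o(u^{-2-2/k})\quad\text{as }u\to\infty.\tag{M$_k$}$$
It implies (U). It holds for some $k$ exactly when the marginals have uniformly bounded $p$-th moments for some $p>2$.

**Theorem 2.** Assume (Q) and (M$_k$). Then
$$\lambda_+/\psi_+(\theta_+(k))\to1\quad\text{in probability.}$$
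If $k=1$, or if $\max_i|Y_i|$ is tight, then also $\lambda_--\psi_-(\theta_-(k))\to0$ in probability. For every $k$, the first assertion becomes false if $o$ is replaced by $O$ in (M$_k$).

For example, under (Q) and marginal tails $o(u^{-4})$,
$$\lambda_+=(1+o_{\mathbb P}(1))\,\psi_+\big(\max_i|Y_i|^2\big),\qquad \lambda_-=\psi_-\big(\min_i|Y_i|^2\big)+o_{\mathbb P}(1).$$
In that case $\lambda_\pm\to(\sqrt\rho\pm1)^2$ in probability **if and only if**
$$m\,\mathbb P\big(\pm(|X|^2-n)>\sqrt{nm}+\varepsilon m\big)\to0\quad\text{for every }\varepsilon>0.$$

The next theorem identifies the optimal tail projection property.

**Theorem 3.** Assume (Q), and (M$_k$) for some $k$. The following are equivalent.

(i) $\|PSP\|\le(1+\sqrt{r_P/m})^2+o_{\mathbb P}(1)$ for every deterministic sequence $P=P_n$.

(ii) For every $\varepsilon>0$, $\ m\sup_P\mathbb P\big(|PX|^2\ge r_P+\sqrt{r_Pm}+\varepsilon m\big)\to0$.

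When they hold, $\lambda_+\to(1+\sqrt\rho)^2$ in probability. The convergence holds in $L^1$ if, in addition, $\mathbb E(\max_i|Y_i|^2-t_0)_+\to0$ for some constant $t_0$.

Chafaï and Tikhomirov asked about non-white populations. We obtain the upper bound.

**Theorem 4.** Assume (M$_k$) for some $k$, and
$$m\sup_P\mathbb P(|PX|^2\ge r_P+\varepsilon m)\to0\quad\text{for every }\varepsilon>0.\tag{1}$$
Then, for deterministic positive definite $\Sigma=\Sigma_n$ of bounded norm,
$$\|\Sigma^{1/2}S\Sigma^{1/2}\|\le\min_{x>\|\Sigma\|}x\Big(1+\frac1m\operatorname{tr}\Sigma(x-\Sigma)^{-1}\Big)+o_{\mathbb P}(1).$$

The minimum is the right edge of the deformed Marchenko–Pastur law associated with $\Sigma$.

(STP) implies all the hypotheses of Theorems 3 and 4, including (ii) and the condition for $L^1$ convergence (Section 6). So Theorem 3 contains [CT, Theorem 1.7], and Section 7 shows that the improvement is strict. Our results are first-order. They do not give the local statistics obtained in the more restrictive settings above, and they add nothing about the lower edge for $\rho<1$.

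**Method.** We use the barrier method of [BSS, SV, CT] with two changes. The process may reject vectors, and it may start from any small prescribed subsample. Running it repeatedly produces disjoint rejected sets, and averaging over the runs removes the rejections. For the converse we follow the resolvent along a characteristic, a familiar idea in dynamical proofs of local laws (see [vSW]). Section 5 uses Maurey's empirical method, together with order-statistics, threshold-graph and sparsification ideas from [GLPT, T].

## 2. Preliminaries

Write $\tau(A)=\operatorname{tr}A/m$, and identify scalars with multiples of the identity. Let $\mathbb E_{i}$ denote conditional expectation given $Y_1,\dots,Y_i$. We use Azuma's inequality in the following form: for uniformly bounded adapted variables $Z_i$ and fixed $\eta>0$, w.e.p.
$$\max_{j\le m}\Big|\sum_{i\le j}(Z_i-\mathbb E_{i-1}Z_i)\Big|\le\eta m.$$

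**Lemma 5.** (a) If (U) holds and $\sup_P\mathbb P(|PX|^2\ge r_P+\varepsilon n)\to0$ for every $\varepsilon>0$, then (Q) holds. In particular, (WTP) implies (Q).

(b) Under (Q), for fixed $R,\alpha>0$, we have $\mathbb P(|Y_1^\top HY_1-\tau(H)|>\alpha)\to0$ uniformly over symmetric $H$ with $\tau(H^2)\le R$.

*Proof.* (a) The variable $|PX|^2/n$ is a combination of squared marginals with nonnegative weights of sum at most $1$. These variables are therefore uniformly integrable, and $\mathbb E(|PX|^2-r_P)_+=o(n)$ uniformly in $P$. Since $|PX|^2-r_P$ has mean zero, (Q) follows. Under (WTP), the hypothesis is immediate for $r_P>\sqrt n$, and follows from Markov's inequality for $r_P\le\sqrt n$.

(b) Split $H=H'+H''$ spectrally, with $H'$ carrying the eigenvalues of modulus at most $K$. Since
$$H'=\int_0^K(\mathbf 1_{H'>u}-\mathbf 1_{H'<-u})\,du,$$
(Q) gives $\mathbb E|Y_1^\top H'Y_1-\tau(H')|\le K\cdot o(1)$. The corresponding expectation for $H''$ is at most $2\tau(|H''|)\le2R/K$. Let $n\to\infty$, and then $K\to\infty$. ∎

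Fix a sign $\sigma$. A *barrier* $B$ is a positive definite $n\times n$ matrix if $\sigma=+$, and a positive scalar if $\sigma=-$. Call $J\subset[m]$ *$B$-admissible* if
$$\sigma(1-W_JB^{-1}W_J^\top)\succ0 .$$
For $\sigma=+$ this means $S_J\prec B$. For $\sigma=-$ it means $\Gamma_J\succ B$. The empty set is admissible, and subsets of admissible sets are admissible.

If $J$ is $B$-admissible, then $B-S_J$ is invertible. For $I$ disjoint from $J$, the Schur complement and Woodbury formulas then give
$$I\cup J\text{ is $B$-admissible}\iff\sigma\big(1-W_I(B-S_J)^{-1}W_I^\top\big)\succ0.\tag{2}$$

A *selection* is a sequence $J_0\subset\dots\subset J_m\subset[m]$ such that $J_i\setminus J_{i-1}\subset\{i\}$ and $J_i$ is determined by $Y_1,\dots,Y_i$. We call $t>0$ *supercritical* if $\sigma(t-\rho)>\sqrt\rho$.

## 3. Proof of Theorem 1(a)

Only (Q) is assumed in this section.

**Lemma 6 (barrier with rejection).** Fix $d,h,\eta>0$ with $hd>1$. Let $T$ be a deterministic barrier; if $\sigma=-$, let $T=t$ be a constant with $t>h$. Put $B_i=T+\sigma hi/m$. Fix $I\subset[m]$ and condition on $(Y_i)_{i\in I}$. Suppose that $I$ is $T$-admissible and
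$$\sigma\big(1-\tau((T-S_I)^{-1})\big)\ge d.$$
Then there is a selection with $J_0=I$ such that every $J_i$ is $B_i$-admissible, and w.e.p. $|J_m^c|\le\eta m$. The estimate is uniform in $I$, in the conditioned vectors and, for $\sigma=+$, in $T$.

*Proof.* Choose $\alpha\in(0,d/2)$ with $g:=1/(d-2\alpha)<h$, and let $R$ be a large constant. Define
$$G_i=(B_i-S_{J_i})^{-1},\qquad H_i=(B_i-S_{J_{i-1}})^{-1},$$
$$r_i=\tau(H_i^2),\qquad q_i=Y_i^\top H_iY_i,\qquad \zeta_i=Y_i^\top H_i^2Y_i.$$
Accept an index $i\notin I$ exactly when
$$r_i\le R,\qquad \zeta_i\le R^2,\qquad \sigma(1-q_i)\ge1/g.$$
A $B_{i-1}$-admissible set is $B_i$-admissible. So (2) shows inductively that $J_i$ is $B_i$-admissible.

The matrices $G_{i-1}$ and $H_i$ commute, and for large $n$
$$\sigma(G_{i-1}-H_i)=\frac hm\,G_{i-1}H_i\succeq\frac gm\,H_i^2.\tag{3}$$
Indeed, for $\sigma=+$ we have $G_{i-1}\succeq H_i\succ0$. For $\sigma=-$, the barrier moves away from every nonzero eigenvalue of $S_{J_{i-1}}$, so $G_{i-1}H_i\succeq H_i^2$ on the range of that matrix. On its kernel, $G_{i-1}H_i=(B_i/B_{i-1})H_i^2$, and $B_i/B_{i-1}=1-O(1/m)$.

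Put $\phi_i=\sigma\tau(G_i)$, so that $\phi_0\le\sigma-d$. Let
$$Z_i=\min(\zeta_i,R^2)\,\mathbf 1\{i\notin I,\ r_i\le R\}.$$
By isotropy, $\mathbb E_{i-1}Z_i\le r_i\mathbf 1\{r_i\le R\}$. At an accepted step, the Sherman–Morrison formula gives
$$\sigma\tau(G_i-H_i)=\frac{\zeta_i}{m\,\sigma(1-q_i)}\le\frac gmZ_i.$$
At other steps $G_i=H_i$. Together with (3), this yields
$$\phi_i-\phi_{i-1}\le\frac gm(Z_i-r_i)\le\frac gm(Z_i-\mathbb E_{i-1}Z_i)-\frac{gR}m\mathbf 1\{r_i>R\}.$$
By Azuma's inequality, w.e.p.
$$\phi_j\le\sigma-d+\alpha-\frac{gR}m\,\#\{i\le j:r_i>R\}\qquad\text{for all }j.\tag{4}$$
We have $\phi_m\ge0$ if $\sigma=+$, and $\phi_m\ge-n/(m(t-h))$ if $\sigma=-$. So on (4), at most $Cm/R$ indices have $r_i>R$, with $C$ independent of $R$.

By (3) and (4), $\sigma\tau(H_i)\le\phi_{i-1}\le\sigma-d+\alpha$. Thus $|q_i-\tau(H_i)|\le\alpha$ implies $\sigma(1-q_i)\ge1/g$. On (4), any other rejection therefore requires the event
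$$\{r_i\le R\}\cap\{\zeta_i>R^2\ \text{ or }\ |q_i-\tau(H_i)|>\alpha\}.$$
By Markov's inequality and Lemma 5(b), its conditional probability is at most $1/R+o(1)$. So w.e.p. it occurs at most $2m/R$ times. Take $R\ge(C+2)/\eta$. ∎

Take $\sigma=+$, $I=\emptyset$, $T=2\rho$, $d=2/5$ and $h=3$. We find that, for each $\eta>0$, w.e.p.
$$\text{there is a set } I_0\text{ with }|I_0|\le\eta m\text{ and }\|\Gamma_{I_0^c}\|\le2\rho+3.\tag{5}$$

**Proposition 7.** Let $d,h$ and $T=T_n$ be as in Lemma 6, with $\sigma(1-\tau(T^{-1}))\ge d$ for large $n$. Fix $\delta,\varepsilon>0$. Then w.e.p. the following implication holds. If every set of size at most $\delta m$ is $T$-admissible, then
$$S\preceq(1+\varepsilon)(T+h)\quad(\sigma=+),\qquad\qquad \lambda_-\ge t-h-\varepsilon\quad(\sigma=-).$$

*Proof.* **Step 1: every small admissible set extends.** We claim that for each $\eta>0$ there is $\beta(\eta)\in(0,\eta]$ such that, w.e.p.,

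> (E$_\eta$) every $T$-admissible $I$ with $|I|\le\beta(\eta)m$ is contained in a $(T+\sigma h)$-admissible set $J$ with $|J^c|\le\eta m$.

Choose $\gamma>0$ and $d'\in(0,d)$ with $(h-\gamma)d'>1$, and with $\gamma\le t/2$ if $\sigma=-$. Put $T'=T+\sigma\gamma$. Then $\sigma(1-\tau(T'^{-1}))\ge d$.

If $I$ is $T$-admissible, it is $T'$-admissible. Both $(T'-S_I)^{-1}$ and $T'^{-1}$ then have norm at most $1/\gamma$, and their difference has rank at most $|I|$. So for $|I|\le\beta m$ with $\beta$ small,
$$\sigma\big(1-\tau((T'-S_I)^{-1})\big)\ge d-2\beta/\gamma\ge d'.$$
Apply Lemma 6 with $T'$, $d'$ and $h-\gamma$. A given $I$ violates (E$_\eta$) with probability at most $e^{-cm}$, where $c$ does not depend on $\beta$. There are at most $(e/\beta)^{\beta m}$ sets $I$, so a union bound proves the claim for small $\beta$.

**Step 2: disjoint rejected sets.** Fix a large integer $L$. Put $\delta_L=\delta$ and $\delta_{\ell-1}=\beta(\delta_\ell/2)$ for $\ell=L,\dots,1$. Work on the event that (E$_{\delta_\ell/2}$) holds for $1\le\ell\le L$, and that (5) holds with $\eta=\delta_0$. Suppose that all sets of size at most $\delta m$ are $T$-admissible.

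Start from the set $I_0$ of (5). Given $I_{\ell-1}$ of size at most $\delta_{\ell-1}m$, use (E$_{\delta_\ell/2}$) to extend it to a $(T+\sigma h)$-admissible set. Call the complement of that set $R_\ell$, and put $I_\ell=I_{\ell-1}\cup R_\ell$. Then $|I_\ell|\le\delta_\ell m$, so the construction continues. The sets $I_0,R_1,\dots,R_L$ are pairwise disjoint, and every $R_\ell^c$ is $(T+\sigma h)$-admissible.

**Step 3: averaging.** Let $\sigma=+$. Every index lies in at least $L-1$ of the sets $R_\ell^c$, so
$$(L-1)S\preceq\sum_{\ell=1}^LS_{R_\ell^c}\preceq L(T+h).$$

Let $\sigma=-$, and let $a$ be a unit eigenvector of $\Gamma$ for $\lambda_-$. For some $\ell$, the restriction $a'$ of $a$ to $R_\ell$ satisfies $|a'|^2\le1/L$. Put $a''=a-a'$. Since $(\Gamma-\lambda_-)a=0$ and $R_\ell\subset I_0^c$,
$$(t-h-\lambda_-)|a''|^2\le a''^\top(\Gamma-\lambda_-)a''=a'^\top(\Gamma-\lambda_-)a'\le(2\rho+3)/L.$$
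Hence $\lambda_-\ge t-h-(2\rho+3)/(L-1)$. In both cases, take $L$ large. ∎

**Proof of Theorem 1(a).** Let $t$ be supercritical. Apply Proposition 7 with $T=t$, with $d$ slightly below $|1-\rho/t|$, and with $h$ slightly above $1/d$. Then $t+\sigma h$ is arbitrarily close to $\psi_\sigma(t)>0$. So w.e.p.
$$\theta_+(\delta m)<t\ \Rightarrow\ \lambda_+\le\psi_+(t)+\varepsilon,\qquad\text{respectively}\qquad \theta_-(\delta m)>t\ \Rightarrow\ \lambda_-\ge\psi_-(t)-\varepsilon.$$
Apply this on a fine finite grid in $(\rho+\sqrt\rho,t_{\max}]$, respectively $(0,\rho-\sqrt\rho)$, and use the Lipschitz property of $\psi_\sigma$.

Two cases remain. If $\theta_-(\delta m)$ is at most the smallest grid point, use $\lambda_-\ge0=\psi_-(0)$. If $\theta_+(\delta m)\ge t_{\max}$, then (5) gives $\lambda_+\le\theta_+(\delta m)+2\rho+3$, which suffices when $t_{\max}$ is large. ∎

## 4. Proof of Theorem 1(b)

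Assume (Q) and (U).

**Lemma 8.** Let $t$ be supercritical and $z=\psi_\sigma(t)$. There is a constant $K$ such that, for every $\varepsilon>0$, there are $\eta,c>0$ with the following property. For large $n$ and every deterministic $I$ with $|I|\le\eta m$, there is a random $z$-admissible set $J\subset I^c$ such that $G=(z-S_J)^{-1}$ is independent of $(Y_i)_{i\in I}$, satisfies $\|G\|\le K$, and
$$\mathbb P\big(\sigma(v^\top Gv-1/t)<-\varepsilon\big)\le e^{-cm}\qquad\text{for each unit vector }v.$$

*Proof.* During the construction, replace the $Y_i$, $i\in I$, by fresh independent copies. Since $J$ will avoid $I$, this gives the required independence.

**Confinement.** Put $\ell_t(u)=t+ut/(t-\rho)$ for $u\in[0,1]$. For supercritical $t$ this is positive, and
$$\partial_t\ell_t(u)=1-u\rho/(t-\rho)^2>0.$$
Choose $t'$ strictly between $t$ and $\rho+\sigma\sqrt\rho$. Then $\sigma(\ell_t-\ell_{t'})>0$ on $[0,1]$.

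Apply Lemma 6 with empty initial set, $T=t'$, $d$ slightly below $|1-\rho/t'|$, and $h$ slightly above $1/d$. We obtain a selection $(J_i')$ with barriers $B_i$ close to $\ell_{t'}(i/m)$. Put $z_i=\ell_t(i/m)$. For some $K$ independent of $\eta$, we have $z_i\ge1/K$ and $\sigma(z_i-B_i)\ge1/K$. Hence
$$\text{every }A\subset J_i'\text{ is $z_i$-admissible, and }\ \|(z_i-S_A)^{-1}\|\le K.$$

Define a second selection, starting from $J_0=\emptyset$. Put $G_i=(z_i-S_{J_i})^{-1}$ and $H_i=(z_i-S_{J_{i-1}})^{-1}$. Accept $i$ exactly when $i\in J_i'\setminus I$ and
$$|Y_i^\top H_i^jY_i-\tau(H_i^j)|\le\eta\qquad\text{for }j=1,2.$$
Then $\|G_i\|,\|H_i\|\le K$. Set $J=J_m$, so that $G=G_m$. By Lemmas 6 and 5(b) and Azuma's inequality, w.e.p. $|J^c|\le3\eta m$. We work on this event. Below, the constants $C$ do not depend on $\eta$.

**The trace stays nearly constant.** Put $s=\rho/t$ and $q_i=Y_i^\top H_iY_i$. Since $z_i-z_{i-1}=1/(m(1-s))$,
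$$G_i-G_{i-1}=\mathbf 1_{i\in J}\frac{H_iY_iY_i^\top H_i}{1-q_i}-\frac{H_i^2}{m(1-s)}+O(m^{-2})\tag{6}$$
in operator norm. Let $e_i=|\tau(G_i)-s|$. For large $n$ we have $e_0\le\eta$, and $|q_i-s|\le e_{i-1}+2\eta$ for $i\in J$. As long as $e_{i-1}+2\eta\le|1-s|/2$, taking traces in (6) gives
$$e_i\le e_{i-1}+\frac Cm\big(e_{i-1}+\eta+\mathbf 1_{i\notin J}\big).$$
The discrete Gronwall inequality then gives $e_i\le C\eta$. For small $\eta$, the proviso therefore holds at every step. With $\omega=1/|1-s|=\sigma/(1-s)$, we conclude that
$$\sigma/(1-q_i)\ge\omega-C\eta>0\qquad\text{for all }i\in J.$$

**A fixed direction.** Let $\xi_i=m\langle Y_i,H_iv\rangle^2$, so that $\mathbb E_{i-1}\xi_i=|H_iv|^2\le K^2$. By (6),
$$\sigma(v^\top Gv-1/t)\ge\frac{\omega-C\eta}m\sum_{i\in J}\xi_i-\frac\omega m\sum_{i=1}^m|H_iv|^2-\frac Cm.$$
By (U), $\mathbb E_{i-1}\min(\xi_i,L)\ge|H_iv|^2-u(L)$ for a deterministic function $u(L)$ that tends to $0$ as $L\to\infty$. By Azuma's inequality, w.e.p.
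$$\frac1m\sum_{i\in J}\xi_i\ge\frac1m\sum_{i=1}^m\min(\xi_i,L)-3\eta L\ge\frac1m\sum_{i=1}^m|H_iv|^2-u(L)-\eta-3\eta L.$$
Thus $\sigma(v^\top Gv-1/t)\ge-C(u(L)+\eta L)$ for $L\ge1$. Choose $L$ large, and then $\eta$ small. All estimates are uniform in $v$ and $I$. ∎

**Proof of Theorem 1(b).** Let $t,t_1$ be supercritical with $\sigma(t_1-t)>0$. We claim that for small $\delta$, w.e.p.
$$\sigma\big(\theta_\sigma(\delta m)-t_1\big)\ge0\quad\Longrightarrow\quad\sigma\big(\lambda_\sigma-\psi_\sigma(t)\big)\ge0.\tag{7}$$

Apply Lemma 8 with $\varepsilon_1=\sigma(1/t-1/t_1)/3>0$. For each $I$ with $|I|\le\delta m$, condition on $(Y_i)_{i\in I}$ and choose an $(\varepsilon_1/K)$-net of the unit sphere of $E_I=\operatorname{span}(Y_i:i\in I)$. The total number of net points, over all $I$, can be kept below
$$(e/\delta)^{\delta m}(1+2K/\varepsilon_1)^{\delta m}.$$
For small $\delta$, the estimate of Lemma 8 therefore holds w.e.p. at all of them. Passing from the net to the sphere costs at most $2\varepsilon_1$. So for each such $I$, with its associated $J$ and $G$,
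$$\sigma\,w^\top Gw\ge\sigma|w|^2/t_1\qquad\text{for all }w\in E_I.$$

If the premise of (7) holds, there are such a set $I$ and a unit vector $a\in\mathbb R^I$ for which $w=W_I^\top a$ satisfies $\sigma(|w|^2-t_1)\ge0$. Then $\sigma(1-w^\top Gw)\le0$. By (2), $I\cup J$ is not $\psi_\sigma(t)$-admissible, so neither is $[m]$. This proves (7).

Next we use the Marchenko–Pastur theorem in the form given in [Y]. If $(X^\top A_nX-\operatorname{tr}A_n)/n\to0$ in probability for every sequence of matrices of bounded norm, then the spectral distribution of $S$ converges to the Marchenko–Pastur law. The hypothesis holds by Lemma 5(b).

Hence the number of eigenvalues $\lambda$ of $\Gamma$ with $\sigma(\lambda-(\sqrt\rho+\sigma)^2)>-\varepsilon$ has expectation at least $cm$. By interlacing, this number changes by at most one when one $Y_i$ is replaced. The bounded differences inequality gives, w.e.p.,
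$$\sigma\big(\lambda_\sigma-(\sqrt\rho+\sigma)^2\big)>-\varepsilon.\tag{8}$$

Now apply (7) to consecutive points of the finite grids used in part (a). Use (8) when $\theta_\sigma(\delta m)$ is close to $\rho+\sigma\sqrt\rho$ or lies where $\psi_\sigma$ is constant. When $\theta_+(\delta m)\ge t_{\max}$, use $\lambda_+\ge\theta_+(\delta m)$ and $\psi_+(t)/t\to1$. ∎

## 5. Reduction to subsamples of bounded size

The next lemma uses neither isotropy nor (Q).

**Lemma 9.** Let $Y_1,\dots,Y_m$ be independent vectors with Gram matrix $\Gamma$. Suppose that $\mathbb P(\sqrt m|\langle Y_i,y\rangle|>u)\le F(u)$ for all $i$ and all unit $y$, where $F$ is a fixed function with $F(u)=o(u^{-2-2/k})$. For every $\varepsilon>0$ there is $\delta>0$ such that the following holds with probability tending to one.

There is a partition of $[m]$ into blocks of size at most $k$ such that the corresponding block-diagonal part $D$ of $\Gamma$ satisfies
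$$|a^\top(\Gamma-D)a|\le\varepsilon\sum_ia_i^2(1+|Y_i|^2)\qquad\text{whenever }|\operatorname{supp}a|\le\delta m.\tag{9}$$

*Proof.* Replacing $Y_i$ by $Y_i/\max(1,|Y_i|)$ preserves the hypothesis. So we may assume $|Y_i|\le1$, and prove that $\|(\Gamma-D)_I\|\le\varepsilon$ for all $|I|\le\delta m$. Here the subscript denotes a principal submatrix.

Put $p=2+2/k$. We may assume $F(u)\le Bu^{-p}$ for all $u>0$. Fix $q\in(2,p)$ and set
$$\beta=\tfrac12-\tfrac1q,\qquad \nu=\tfrac pq-1.$$
The constants $K,A,C_0,C_1,C$ below depend only on $B,p,q$.

**Step 1: large inner products form small clusters.** Let $\mathcal G_\gamma$ be the graph joining $i\ne j$ when $|\Gamma_{ij}|>\gamma$. Removing leaves one at a time shows that a given tree with $l$ edges lies in $\mathcal G_\gamma$ with probability at most $F(\gamma\sqrt m)^l$. So a component with more than $l$ vertices exists with probability $O_l\big(m^{l+1}F(\gamma\sqrt m)^l\big)$.

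For $\gamma=m^{-\beta}$, this is $O(m^{1-\nu l})$. Fix an integer $K>1/\nu$. With probability tending to one, all components of $\mathcal G_{m^{-\beta}}$ have at most $K$ vertices. Let $D'$ be the corresponding block-diagonal part of $\Gamma$, and put $N=\Gamma-D'$. Then $\|D'\|\le K$ and $|N_{ij}|\le m^{-\beta}$.

For $\gamma=\varepsilon/(2K)$ and $l=k$, the probability above is $o(1)$ by hypothesis. The components of this second graph define $D$. For large $m$ they refine the first partition, and $\|D'-D\|\le\varepsilon/2$. It remains to bound
$$f(s)=\max_{|I|\le s}\|N_I\|.$$

**Step 2: order statistics.** Let $\mathcal B_r$ be the set of sums of $r$ signed coordinate vectors of $\mathbb R^m$, with repetitions allowed. For $r\le m$, $|\mathcal B_r|\le(3em/r)^r$. For $b\in\mathcal B_r$ put $w_b=\sum_ib_iY_i$. Given the vectors indexed by $\operatorname{supp}b$, the variables $(\Gamma b)_j=\langle Y_j,w_b\rangle$, $j\notin\operatorname{supp}b$, are independent. The probability that at least $l$ of them exceed
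$$A|w_b|\,m^{-1/2}(m/l)^{1/q}$$
in modulus is at most
$$\binom ml\big(BA^{-p}(l/m)^{p/q}\big)^l\le\Big(\frac l{3em}\Big)^{\nu l},$$
if $A$ is large enough.

Choose an integer $C_0\ge1$ with $\nu x\ge2(1+\log x)$ for all $x\ge C_0$. Then $(3em/r)^r\le(3em/l)^{\nu l/2}$ whenever $C_0r\le l\le m$. The union of the events above, over all such $r,l$ and all $b\in\mathcal B_r$, has probability at most
$$\sum_{l\le m}l\,(l/3em)^{\nu l/2},$$
which tends to $0$ by dominated convergence. We work outside this union.

Given $b\in\mathcal B_r$, let $U$ consist of the blocks of $D'$ that meet $\operatorname{supp}b$, together with the $C_0r$ indices outside $\operatorname{supp}b$ at which $|(\Gamma b)_j|$ is largest. Outside $U$ we have $Nb=\Gamma b$. Summing the squares of the order statistics gives
$$|U|\le(C_0+K)r,\qquad |(Nb)_{I\setminus U}|\le C|w_b|(s/m)^\beta\quad\text{whenever }|I|\le s.\tag{10}$$
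The same holds for real multiples of $b$. Take $b=e_i$, and use $|N_{ij}|\le m^{-\beta}$ on $U$. This gives
$$|(Ne_i)_I|\le C(s/m)^\beta\qquad\text{whenever }|I|\le s,\ s\ge1.\tag{11}$$

**Step 3: halving the support.** Let $C_1=2(C_0+K)$, $C_1\le s\le m$ and $r=\lfloor s/C_1\rfloor$. Choose $I$ attaining $f(s)$, and a unit eigenvector $a$ of $N_I$ whose eigenvalue has modulus $f(s)$.

Let $b$ be the average of $r$ independent vectors, each equal to $\|a\|_1\operatorname{sgn}(a_i)e_i$ with probability $|a_i|/\|a\|_1$. Then $\mathbb Eb=a$. Since $\|a\|_1^2\le s$, (11) gives
$$\mathbb E|b|^2\le1+\frac sr,\qquad \mathbb E|N_I(b-a)|^2\le C\,\frac sr\,(s/m)^{2\beta}.$$
As $s/r\le2C_1$, some realization satisfies $|b|\le C$ and $|N_I(b-a)|\le C(s/m)^\beta$. For it, $|w_b|^2=b^\top\Gamma b\le C(K+f(s))$. By (10), there is a set $U$ with $|U|\le s/2$ and
$$f(s)\,|a_{I\setminus U}|=|(N_Ia)_{I\setminus U}|\le C(s/m)^\beta\sqrt{K+f(s)}.$$
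Replacing $a$ by its restriction to $U$ changes $a^\top N_Ia$ by at most $2f(s)|a_{I\setminus U}|$. Therefore
$$f(s)\le f(s/2)+C(s/m)^\beta\sqrt{K+f(s)}.$$
For $s<C_1$ we have $f(s)\le C_1m^{-\beta}$. Iterating, and using that $f$ is nondecreasing,
$$f(\delta m)\le C_1m^{-\beta}+C\delta^\beta\sqrt{K+f(\delta m)}.$$
So $f(\delta m)\le\varepsilon/2$ for small $\delta$ and large $m$. ∎

**Proof of Theorem 2.** Fix $\varepsilon$, and take $\delta$ small enough for Theorem 1(b) and Lemma 9. By (9), with probability tending to one,
$$\theta_+(k)\le\theta_+(\delta m)\le\theta_+(k)+\varepsilon(1+\theta_+(1)),$$
$$\theta_-(k)\ge\theta_-(\delta m)\ge\theta_-(k)-\varepsilon(1+\theta_+(1)).$$
Since $\psi_+$ is $1$-Lipschitz and $1+\theta_+(1)\le\psi_+(\theta_+(k))$, Theorem 1 gives the assertion on $\lambda_+$. It gives the assertion on $\lambda_-$ when $\theta_+(1)=\max_i|Y_i|^2$ is tight.

For $k=1$, (9) also gives $\theta_-(\delta m)\ge(1-\varepsilon)\theta_-(1)-\varepsilon$. This suffices, because $\theta_-(1)\le|Y_1|^2$ is always tight. Sharpness is proved in Section 7. ∎

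## 6. Tail projection conditions

**Lemma 10.** Assume condition (ii) of Theorem 3. Then $\theta_+(1)\le\rho+\sqrt\rho+o_{\mathbb P}(1)$. Moreover, $\max_{i\ne j}|Y_i^\top AY_j|\to0$ in probability for deterministic $A=A_n$ of bounded norm.

*Proof.* For the first claim, take $P=\mathrm{Id}$ and use a union bound.

For the second, fix $\varepsilon\in(0,1/2)$ and split $[m]$ into at most $2/\varepsilon$ groups of size at most $\varepsilon m$. For each $i$ and each group, let $P$ project onto the span of the $AY_j$ with $j\ne i$ in that group. This projection is independent of $Y_i$. By (ii) and a union bound over $O(m)$ events, with probability tending to one all these projections satisfy $|PY_i|^2\le2\varepsilon+\sqrt\varepsilon$. Then $|Y_i^\top AY_j|^2\le3\sqrt\varepsilon\,\|A\|^2\theta_+(1)$ for all $i\neq j$. ∎

**Proof of Theorem 3.** We may pass to subsequences along which $r_P/m\to\rho'$. If $\rho'>0$, then $PX$ is isotropic in the range of $P$ and inherits (Q) and (M$_k$). It also inherits (ii) when (ii) holds.

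Assume (ii). By Lemma 10,
$$\theta_+(k)\le\theta_+(1)+k\max_{i\ne j}|\Gamma_{ij}|\le\rho+\sqrt\rho+o_{\mathbb P}(1).$$
By Theorem 2, $\lambda_+\to(1+\sqrt\rho)^2$ in probability. Applying this to $PX$ proves (i) when $\rho'>0$. When $\rho'=0$, enlarge $P$ to rank $\lfloor\varepsilon m\rfloor$ and let $\varepsilon\to0$.

Suppose (ii) fails. Along a subsequence there are $\varepsilon,c>0$ and projections $P$ with
$$m\,\mathbb P\big(|PX|^2\ge r_P+\sqrt{r_Pm}+\varepsilon m\big)\ge c.$$
If $\rho'=0$, enlarge $P$ so that the new limit satisfies $0<\rho'+\sqrt{\rho'}<\varepsilon/2$. In either case, for large $n$,
$$\mathbb P\big(\max_i|PY_i|^2\ge\rho'+\sqrt{\rho'}+\varepsilon/2\big)\ge1-e^{-c}.$$
Theorem 1(b), applied to $PX$, shows that (i) fails.

For $L^1$ convergence we use the Hoffmann-Jørgensen argument. Stopping at the first $i$ with $\|S_{[i]}\|>t$ gives
$$\mathbb P(\lambda_+>3t)\le\mathbb P(\lambda_+>t)^2+\mathbb P(\theta_+(1)>t).$$
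We may take $t_0>(1+\sqrt\rho)^2$. Integrating over $t\ge t_0$,
$$\mathbb E(\lambda_+-3t_0)_+\le3\,\mathbb P(\lambda_+>t_0)\,\mathbb E\lambda_++3\,\mathbb E(\theta_+(1)-t_0)_+ .$$
Here $\mathbb P(\lambda_+>t_0)\to0$ and $\mathbb E\lambda_+\le3t_0+\mathbb E(\lambda_+-3t_0)_+<\infty$. So the left side tends to $0$, and convergence in $L^1$ follows. ∎

**Proof of Theorem 4.** Condition (1) implies (ii), and it implies (Q) by Lemma 5(a). By homogeneity, assume $\|\Sigma\|=1$. Let $x_n$ be a minimizer, and put $h_n=1+\tau(\Sigma(x_n-\Sigma)^{-1})$. Comparison with $x=2$ shows that $x_n$ and $h_n$ are bounded. Passing to a subsequence, assume $h_n\to h_*$. Fix $\varepsilon>0$ and set
$$h=h_*+2\varepsilon,\qquad d=(1+\varepsilon)/h,\qquad T=h\big((x_n+\varepsilon)\Sigma^{-1}-1\big),\qquad A=T^{-1}.$$
Then $hd>1$ and $\|A\|\le1/\varepsilon$. For large $n$, $\tau(A)\le(h_n-1)/h\le1-d$.

For any $\eta>0$, rounding the eigenvalues of $A$ upward gives $A\preceq\eta\sum_jP_j\preceq A+\eta$ with a bounded number of projections $P_j$. So (1) implies $\max_iY_i^\top AY_i\le1-d+o_{\mathbb P}(1)$.

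Combine this with Lemma 10, and with Lemma 9 applied to the vectors $A^{1/2}Y_i$. For some $\delta>0$, with probability tending to one, $\|W_IAW_I^\top\|<1$ for all $|I|\le\delta m$. All these sets are thus $T$-admissible. By Proposition 7, with probability tending to one,
$$S\preceq(1+\varepsilon)\,h\,(x_n+\varepsilon)\,\Sigma^{-1}.$$
Conjugate by $\Sigma^{1/2}$ and let $\varepsilon\to0$. ∎

**(STP) implies the hypotheses of Theorems 3 and 4.** Rank-one projections give marginal tails $O(u^{-4})$, so (M$_2$) holds. Both $\max_{r\le n}f(r)r$ and $\max_{r\le n}g(r)r$ are $o(n)$. Taking $t=\varepsilon m$ in (STP) therefore gives (1), and hence (ii) and (Q). Taking $P=\mathrm{Id}$ gives $\mathbb P(\theta_+(1)>t)\le Cg(n)/t^2$ for $t\ge4\rho$ and large $n$. So $\mathbb E(\theta_+(1)-4\rho)_+\to0$. Non-convergent aspect ratios, which [CT] allows, are handled by passing to subsequences.

## 7. Examples

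**A model outside the earlier conditions.** Split the coordinates of a standard Gaussian vector into $b$ nearly equal blocks, where $b\to\infty$ and $b=o(\log n)$. Multiply each block independently by $0$ or $\sqrt2$, with equal probabilities. The resulting vector $X$ is isotropic and has uniformly subgaussian marginals.

Projecting onto one block shows that (STP), (WTP) and optimal quadratic-form concentration all fail. However, conditioning on the multipliers gives $\operatorname{Var}|PX|^2=O(n+n^2/b)$, so (Q) holds. Since $m2^{-b}\to\infty$, we have $\max_i|Y_i|^2\to2\rho$ in probability. By Theorem 2, in probability,
$$\lambda_+\to\begin{cases}(1+\sqrt\rho)^2,&\rho\le1,\\ 2+2\rho,&\rho>1.\end{cases}$$

**Sharpness of (M$_k$).** Fix $k$ and $\rho>1/k^2$. Let $N=\lceil n^{1+1/k}\rceil$, let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\mathbb R^n$, and put $V=N^{-1}\sum_jg_jg_j^\top$. With probability tending to one:

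1. $\max_j\big||g_j|^2/n-1\big|=o(1)$ and $\|V-1\|=o(1)$.
2. $\|\sum_{j\in J}g_jg_j^\top\|\le C\big(n+|J|\log(eN/|J|)\big)$ for all nonempty $J\subset[N]$.
3. $N^{-1}\sum_j|g_j^\top Ag_j-\operatorname{tr}A|=o(n)$ uniformly over symmetric $A$ with $\|A\|\le1$.

The first two follow from standard Gaussian norm and singular value estimates and union bounds. In the third, the left side is a seminorm in $A$, so it suffices to consider a $1/2$-net of size at most $5^{n^2}$. For fixed $A$ and fixed signs, Bernstein's inequality gives
$$\mathbb P\Big(\sum_j\pm(g_j^\top Ag_j-\operatorname{tr}A)>\eta nN\Big)\le e^{-c(\eta)nN}.$$
A union bound over the $2^N5^{n^2}=e^{o(nN)}$ choices proves the third property.

Fix such a realization, and let $X$ be uniform on the points $\pm V^{-1/2}g_j$. Then $X$ is isotropic, and it satisfies (Q) by properties 1 and 3.

For a unit vector $y$, let $\pi$ be the fraction of indices $j$ with $|\langle g_j,y\rangle|>u$. Property 2 gives $\pi u^2\le C(n^{-1/k}+\pi\log(e/\pi))$, so
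$$\pi\le\max\big(2Cn^{-1/k}u^{-2},\ e^{1-u^2/(2C)}\big).$$
Also $\pi=0$ for $u>2\sqrt n$. Thus the marginal tails of $X$ are uniformly $O(u^{-2-2/k})$. In particular, (U) holds.

Count the indices $j$ drawn at least $k+1$ times in the sample. This count has mean of order $m^{k+1}/N^k\asymp1$. Its variance is at most its mean, because the occupancy indicators are negatively correlated. So it is positive with probability bounded away from zero.

On that event $\theta_+(k+1)\ge(k+1)\rho-o(1)$, and Theorem 1(b) gives $\lambda_+\ge\psi_+((k+1)\rho)-o_{\mathbb P}(1)$. On the other hand, taking traces shows that always $\theta_+(k)\le k\rho+o(1)$. Since $(k+1)\rho>\rho+\sqrt\rho$, we have $\psi_+((k+1)\rho)>\psi_+(k\rho)$. Hence $\lambda_+/\psi_+(\theta_+(k))$ does not tend to $1$ in probability. This completes the proof of Theorem 2. ∎

## References

- [BSS] J. Batson, D. Spielman, N. Srivastava, *Twice-Ramanujan sparsifiers*, SIAM J. Comput. 41 (2012).
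- [BX] Z. Bao, X. Xu, *Extreme eigenvalues of log-concave ensemble*, Ann. Inst. H. Poincaré Probab. Statist. 61 (2025).
- [BY] Z. D. Bai, Y. Q. Yin, *Limit of the smallest eigenvalue of a large dimensional sample covariance matrix*, Ann. Probab. 21 (1993).
- [BZ] Z. D. Bai, W. Zhou, *Large sample covariance matrices without independence structures in columns*, Statist. Sinica 18 (2008).
- [CL] G. Chen, X. Lyu, *Tracy–Widom law for sample covariance matrices under quadratic form concentration*, arXiv:2610.41416.
- [CT] D. Chafaï, K. Tikhomirov, *On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence*, Probab. Theory Related Fields 170 (2018); numbering as in arXiv:1509.02231.
- [FMPW] Z. Fan, R. Ma, E. Paquette, Z. Wang, *Anisotropic local law for non-separable sample covariance matrices*, arXiv:2602.17960.
- [GLPT] O. Guédon, A. Litvak, A. Pajor, N. Tomczak-Jaegermann, *On the interval of fluctuation of the singular values of random matrices*, J. Eur. Math. Soc. 19 (2017).
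- [H] Y. Han, *Deformed Fréchet law for Wigner and sample covariance matrices with tail in crossover regime*, arXiv:2402.05590.
- [LLLXZ] Y. Li, Z. Lin, Y. Liu, J. Xie, H. Zhao, *Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices*, arXiv:2610.06731.
- [MM] R. Ma, T. Misiakiewicz, *The anisotropic local law for sample covariance matrices under quadratic-form concentration*, arXiv:2609.09440.
- [SV] N. Srivastava, R. Vershynin, *Covariance estimation for distributions with $2+\varepsilon$ moments*, Ann. Probab. 41 (2013).
- [T] K. Tikhomirov, *Sample covariance matrices of heavy-tailed distributions*, Int. Math. Res. Not. (2018).
- [vSW] P. von Soosten, S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. 24 (2019).
- [Y] P. Yaskov, *A short proof of the Marchenko–Pastur theorem*, C. R. Math. Acad. Sci. Paris 354 (2016).
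- [YBK] Y. Q. Yin, Z. D. Bai, P. R. Krishnaiah, *On the limit of the largest eigenvalue of the large dimensional sample covariance matrix*, Probab. Theory Related Fields 78 (1988).
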